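# Computing the Independence Polynomial Next to Its Roots: Complex Activities in Quasi-Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of approximating a partition function at a complex point close to the boundary of a zero-free region. For a point with slack $\alpha$, the methods of correlation decay and Taylor interpolation take time exponential in a power of $1/\alpha$. We give a randomized algorithm that achieves relative error $\epsilon$ on $n$-vertex graphs of maximum degree $d$ in time
$$(n/\epsilon)^{O(1)}\cdot 2^{O(\log^2 (d/\alpha))},$$
where all constants are absolute. It applies to the independence polynomial on any product of simply connected domains that contain the origin and are zero-free for Weitz's computation tree. It also applies to the monomer–dimer model throughout the Heilmann–Lieb region, and to the ferromagnetic Ising model throughout the Lee–Yang region. No positivity or absolute convergence is needed.

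As an application, all roots of the matching polynomial of any graph, and all Lee–Yang zeros of any Ising ferromagnet, can be located to inverse polynomial accuracy in quasi-polynomial time.

The algorithm alternates short steps of analytic continuation with a randomized Newton method on an exponentially large tree.

## 1 Introduction

Given a graph $G=(V,E)$ and activities $z\in\mathbb C^V$, the *independence polynomial* is
$$Z_G(z)=\sum_{I\text{ independent}}\ \prod_{v\in I}z_v .$$
It is the partition function of the hard-core lattice gas, and its complex zeros govern both phase transitions and the complexity of approximation. On bounded-degree graphs, a zero-free domain around the origin yields a polynomial-time approximation scheme [Bar16, PR17, HSV18]. In the other direction, every zero is a limit of activities at which approximation is #P-hard [BBGPR21].

The exponent of that polynomial grows quickly as the zeros come near. Suppose the input has slack $\alpha$, meaning that it lies at relative distance $\alpha$ from the boundary of a zero-free disc. Taylor interpolation then takes time $(n/\epsilon\alpha)^{O(\log d/\alpha)}$. Harvey, Srivastava and Vondrák [HSV18] reduced this to $(n/\epsilon\alpha)^{O(\log d/\sqrt\alpha)}$ in Shearer's region, the union of the zero-free polydiscs centered at the origin. They stressed that this dependence matters, because applications such as locating a root require inverse polynomial slack. They asked whether it can be made polynomial, and whether random sampling can help when the activities are not positive.

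Polydiscs are special. Inside them the worst case is the negative orthant, where the terms of the cluster expansion all have one sign. In a general zero-free region the partition function is controlled only through cancellation. This paper shows that random sampling gives an exponential improvement in the dependence on the slack even there.

### 1.1 Our results

Throughout, $\mathbb D$ is the open unit disc, $\alpha,\epsilon\in(0,1/2]$, and $G$ has $n$ vertices and maximum degree at most $d$, where $d\ge2$. An *$\epsilon$-approximation* to $Z$ is a number $\widehat Z$ with $|\widehat Z/Z-1|\le\epsilon$. Randomized algorithms succeed with probability at least $3/4$.

We use the standard *computation trees* of $G$, whose nodes are copies of vertices of $G$. They are recalled in Section 2. A family $(\Omega_v)_{v\in V}$ of open sets containing $0$ is *tree-zero-free* for $G$ if $Z_T\ne0$ for each computation tree $T$, whenever each copy of each vertex $v$ is given an arbitrary activity in $\Omega_v$.

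**Theorem 1.1 (Independence polynomial).** Let $(\Omega_v)$ be tree-zero-free for $G$, and let $\varphi_v:\mathbb D\to\Omega_v$ be conformal maps with $\varphi_v(0)=0$, given by evaluation oracles. Let $z_v=\varphi_v(s_v)$, where the given points $s_v$ satisfy $|s_v|\le1-\alpha$. Then a randomized algorithm computes an $\epsilon$-approximation to $Z_G(z)$ in time
$$(n/\epsilon)^{O(1)}\cdot 2^{O(\log^2(d/\alpha))}.\tag{1}$$

The computation trees have maximum degree at most $d$. The hypothesis therefore follows from ordinary zero-freeness for the class of bounded-degree graphs.

**Corollary 1.2.** Let $\varphi:\mathbb D\to\Omega$ be conformal, with $\varphi(0)=0$. Suppose that no graph of maximum degree at most $d$ has a zero with all activities in $\Omega$. Then, on such graphs, $Z_G$ can be $\epsilon$-approximated in time (1) at any activities $\varphi(s_v)$ with $|s_v|\le1-\alpha$.

**Remark: Region of applicability.** Every polydisc in Shearer's region is tree-zero-free (Section 2), so Theorem 1.1 covers the inputs treated in [HSV18]. The domains may also have any other simply connected shape. For instance, they may surround the positive real axis up to nearly the tree threshold [PR19].

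**Remark: Dependence on slack.** The bound (1) is quasi-polynomial when $\alpha=1/\mathrm{poly}(n)$. The exponent of $n/\epsilon$ depends on neither the slack nor the degree. We do not obtain the polynomial dependence on $1/\alpha$ asked for in [HSV18], and our algorithm, unlike theirs, is randomized.

**Application 1: The Heilmann–Lieb and Lee–Yang regions.** Given edge weights $w_e\ge0$ and monomer weights $m_v\in\mathbb C$, the monomer–dimer partition function is
$$Z^{\rm md}_G=\sum_{\text{matchings }P}\ \prod_{e\in P}w_e\prod_{v\text{ unmatched}}m_v .$$
Up to normalization, it is an independence polynomial of the line graph. Heilmann and Lieb [HL72] proved that it is nonzero when all $\operatorname{Re}m_v>0$.

**Theorem 1.3 (Monomer–dimer model).** If $\operatorname{Re}m_v\ge\alpha$ and $|m_v|,w_e\le1/\alpha$ for all $v$ and $e$, then $Z^{\rm md}_G$ can be $\epsilon$-approximated in randomized time (1).

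Given couplings $b_e\in[0,1]$ and fields $h_v\in\mathbb C$, the ferromagnetic Ising partition function is
$$Z^{\rm Is}_G=\sum_{\sigma\in\{\pm1\}^V}\ \prod_{uv\in E:\,\sigma_u\ne\sigma_v}b_{uv}\ \prod_{v}e^{h_v\sigma_v}.$$
Lee and Yang [LY52] proved that it is nonzero when all $\operatorname{Re}h_v>0$.

**Theorem 1.4 (Ising model).** If $\operatorname{Re}h_v\ge\alpha$ for all $v$, then $Z^{\rm Is}_G$ can be $\epsilon$-approximated in randomized time (1).

In both models there are points with $\alpha=0$ at which approximation is #P-hard [BGGS21, BGPR22]. Theorems 1.3 and 1.4 come within inverse polynomial distance of those points in quasi-polynomial time.

**Application 2: Locating all the zeros.** The first application in [HSV18] locates the smallest root of the independence polynomial, in subexponential time. In the two models above, we can locate every root.

The matching polynomial is $\mu_G(x)=\sum_P(-1)^{|P|}x^{n-2|P|}$, where $P$ ranges over the matchings of $G$. Its $n$ roots are real. For a uniform field $h$, the function $Z^{\rm Is}_G$ has $n$ zeros $h=i\vartheta$ with $0<\vartheta<\pi$, counted with multiplicity. These are the *Lee–Yang zeros*.

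**Theorem 1.5 (Locating zeros).** For any $n$-vertex graph, a randomized algorithm running in time $2^{O(\log^2(n/\epsilon))}$ finds all roots of $\mu_G$, with multiplicity, each to additive error $\epsilon$. The same holds for the Lee–Yang zeros, with arbitrary couplings $b_e\in[0,1]$.

### 1.2 Related work

The correlation decay method is due to Weitz [Wei06], and was applied to matchings in [BGKNT07]. The interpolation method is due to Barvinok [Bar16], and was made polynomial-time on bounded-degree graphs by Patel and Regts [PR17]. For the shape of the zero-free region of $Z_G$, see [PR19, BCSV23, BBP25]. For hardness outside it, see [BGGS20, BBGPR21].

The closest earlier algorithms at complex points are [HSV18, PR17] for the independence polynomial, [PR17, Bar19, BGGS21] for matchings, and [LSS19] for the Lee–Yang region. Each of them expands either a tree or a power series to a depth that is a power of $1/\alpha$, at a cost exponential in that depth. For truncation of the tree, [HSV18] show that depth of order $1/\sqrt\alpha$ is necessary. Recent work of Yin and Zhang [YZ26] addresses a different parameter, deterministic counting without a degree bound. Computing the largest root of a real-rooted polynomial from its leading coefficients is studied in [AOSS18].

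For positive parameters, Markov chains avoid a bad dependence on the slack. They give polynomial-time algorithms for matchings [JS89], for the Ising ferromagnet [JS93], and for the hard-core model at the tree threshold itself [CCYZ25]. These algorithms sample from a Gibbs distribution, which is not available at complex points.

Our ingredients have well-known precedents. The linear estimator in Section 3.1 is a branching form of the von Neumann–Ulam method [FL50] and of Knuth's estimator [Knu75]. Improving a crude approximation to an accurate one, and repeating this along a schedule of parameters, is the strategy of [SJ89, JSV04] for positive weights. Newton's method was applied to explicitly given branching recursions in [EY09]. The stability of analytic extrapolation is classical; see [DT19]. Section 4.2 adapts Fisher's triangle gadget [Fis66] and the link between Ising and monomer–dimer systems in [HL72].

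### 1.3 Techniques

As usual, the partition function is a product of occupation ratios, and each ratio is the value at the root of a recursion on an exponentially large tree. We embed this recursion in a family indexed by $t\in\mathbb D$. The case $t=0$ is trivial, and the target satisfies $|t|\le1-\alpha$.

Suppose we can estimate the value at every node for all $|t|\le r$. Polynomial interpolation then gives estimates for $|t|\le\sqrt r$, with about half as many correct digits. Roughly $\log(1/\alpha)$ such steps reach the target. The total loss, however, is a factor of order $1/\alpha$ in the number of digits. This is the familiar exponential cost.

The main idea is to restore the lost digits after each step. Any table of approximate node values is the *exact* solution of a slightly perturbed recursion. If the recursion tolerates small perturbations, one Newton step removes most of the error.

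The Newton correction is a sum over the whole tree. By Cauchy's estimate, zero-freeness bounds the sum of the *absolute values* of its coefficients by a polynomial. A small branching process can therefore estimate it, and only polynomially many entries of the table are read. Each continuation step thus multiplies the cost by a polynomial, and there are logarithmically many steps.

## 2 Overview of the method

**Computation trees.** Order the vertices as $v_1,\dots,v_n$, and let $S_i=\{v_i,\dots,v_n\}$. For $u\in S\subseteq V$, let $u_1,\dots,u_k$ be the neighbors of $u$ in $S$, in order. The *children* of the pair $(S,u)$ are the pairs
$$(S\setminus\{u,u_1,\dots,u_{j-1}\},\,u_j),\qquad 1\le j\le k.$$
The computation tree $T_i$ is generated from the root $(S_i,v_i)$ by this rule. A node $(S,u)$ is a *copy* of $u$. Each $T_i$ has maximum degree at most $d$.

We write $\mathcal C(a)$ for the set of children of a node $a$. Given activities $x_a$ on the nodes, the *occupation ratios* are defined by
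$$R_a(x)=x_a\prod_{c\in\mathcal C(a)}\frac1{1+R_c(x)} .\tag{2}$$
If $T_a$ denotes the subtree rooted at $a$, then
$$Z_{T_a}=(1+R_a)\prod_{c\in\mathcal C(a)}Z_{T_c}.\tag{3}$$
When every copy of $v$ has activity $z_v$, we have the identity of rational functions
$$Z_G(z)=\prod_{i=1}^n\bigl(1+R_{(S_i,v_i)}\bigr).\tag{4}$$
See [Wei06], or [HSV18, Section 2] with the opposite sign convention.

Suppose that $p$ lies in Shearer's region. Then the ratios at activities $-p$ are $-r_a$, with $0\le r_a<1$ [HSV18, Section 2]. If each copy of $v$ has an activity of modulus at most $p_v$, induction on (2) gives $|R_a|\le r_a$. By (3), the discs $\{|z|<p_v\}$ are tree-zero-free.

**Stable recursions.** A *tree recursion* $F$ consists of a finite rooted tree $T$, with at most $d$ children per node, and a rational function $F_u$ at each node $u$. The variables of $F_u$ are indexed by $\mathcal C(u)$. For $\xi\in\mathbb C^T$, define, from the leaves upward,
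$$y_u(\xi)=F_u\bigl((y_c(\xi))_{c\in\mathcal C(u)}\bigr)+\xi_u .$$
The *solution* of $F$ is $y_u=y_u(0)$.

**Definition 2.1 (Stability).** Let $M\ge2$. The recursion is *$M$-stable* if, whenever $\|\xi\|_\infty<1/M$, no denominator vanishes in this computation and $|y_u(\xi)|\le M$ for every $u$.

A *holomorphic family* $(F^t)_{t\in\mathbb D}$ is a family of recursions on one tree, whose numerators and denominators have coefficients holomorphic in $t$. If each $F^t$ is $M$-stable, then each solution value $y^t_u$ is holomorphic in $t$ and bounded by $M$.

**Oracles.** The tree is never written down. In one *step*, an algorithm may list the children of a node, evaluate some $F^t_u$ and its gradient, perform an arithmetic operation, or toss a biased coin. Finite precision is discussed in Appendix A.

**Definition 2.2 (Oracle).** An *$\eta$-oracle* for $F$ is a randomized procedure that, given any node $u$, returns a number within $\eta$ of $y_u$ with probability at least $3/4$. Its *cost* is its worst-case number of steps, taken to be at least $1$.

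Given $O(\log(1/\gamma))$ independent answers, take the medians of their real parts and of their imaginary parts. The result has error at most $2\eta$, except with probability $\gamma$. We call this *amplification*.

All our results follow from the next theorem. Its bound does not involve the size or the depth of the tree.

**Theorem 2.3.** Let $(F^t)_{t\in\mathbb D}$ be a holomorphic family of $M$-stable recursions. Put $\eta_0=(Md)^{-32}$, and suppose that $|y^0_u|\le\eta_0/2$ for all $u$. Then, for $|t|\le1-\alpha$ and $0<\delta\le1/2$, there is a $\delta$-oracle for $F^t$ of cost
$$\delta^{-O(1)}\cdot2^{O(\log^2(Md/\alpha))}.$$

**The algorithm.** We use radii $r_0<r_1<\dots<r_m=1-\alpha$ with $r_{k-1}=r_k^2$. The procedure $\mathrm{Coarse}(k,t,\cdot)$ below is an $\eta_0$-oracle for $F^t$ whenever $|t|\le r_k$.

> **Coarse**$(k,t,u)$
>
> 1. If $k=0$, return $0$.
> 2. Choose $K$ equally spaced points $t_l$ on the circle of radius $r_{k-1}$.
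> 3. For each $l$, apply Newton steps to the oracle $\mathrm{Coarse}(k-1,t_l,\cdot)$, to obtain an accurate estimate of $y_u^{t_l}$.
> 4. Return the value at $t$ of the polynomial interpolating these $K$ estimates.

The final answer comes from applying Newton steps to $\mathrm{Coarse}(m,t,\cdot)$.

## 3 The analysis

### 3.1 A randomized Newton step

**Lemma 3.1.** Let $F$ be $M$-stable, and let $\eta\le(Md)^{-32}$. From an $\eta$-oracle of cost $C$, one can construct an $\eta^{3/2}$-oracle of cost $\eta^{-O(1)}C$.

*Proof.* Let $o$ be the queried node. We work in the subtree rooted at $o$. Suppose first that we have a fixed table $\bar y$ with $|\bar y_v-y_v|\le2\eta$ for every node $v$. We remove this assumption at the end.

*The table solves a nearby recursion.* Define the residuals
$$\xi_v=\bar y_v-F_v\bigl((\bar y_c)_{c\in\mathcal C(v)}\bigr).$$
Apply Definition 2.1 to perturbations supported on $\mathcal C(v)$. It shows that $F_v$ is holomorphic and bounded by $M$ on the polydisc of radius $1/M$ centered at $(y_c)_c$. By the Schwarz lemma, moving the arguments from this center by at most $2\eta$ each changes $F_v$ by at most $4M^2\eta$. Hence
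$$\|\xi\|_\infty\le\theta:=5M^2\eta\le\frac1{4M}.$$
By induction from the leaves, $\bar y=y(\xi)$.

*The total influence is small.* For a node $c$ with parent $u$, let $a_c$ be the derivative of $F_u$ in the variable indexed by $c$, evaluated at the table values. For $v\in T_u$, let $J_{u,v}$ be the product of $a_c$ over the nodes $c\ne u$ on the path from $u$ to $v$. In particular, $J_{u,u}=1$.

The function $\zeta\mapsto y_u(\xi+\zeta)$ is holomorphic and bounded by $M$ for $\|\zeta\|_\infty<1/(2M)$. By the chain rule, its partial derivatives at $0$ are the numbers $J_{u,v}$. Restrict it to the complex line in the direction $\zeta_v=\overline{J_{u,v}}/|J_{u,v}|$, taking $\zeta_v=0$ when $J_{u,v}=0$. Cauchy's estimate gives
$$\sum_{v\in T_u}|J_{u,v}|\le A:=2M^2\qquad\text{for every }u.\tag{5}$$

*The Newton correction.* Let $g(s)=y_o((1-s)\xi)$. This function is holomorphic and bounded by $M$ for $|s|<\rho:=1/(2M\theta)$, and $\rho\ge2$. We have
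$$g(0)=\bar y_o,\qquad g(1)=y_o,\qquad g'(0)=-\Sigma,\qquad\text{where }\ \Sigma=\sum_vJ_{o,v}\,\xi_v .$$
Its $j$th Taylor coefficient has modulus at most $M\rho^{-j}$. Therefore
$$|y_o-(\bar y_o-\Sigma)|\le2M\rho^{-2}=200M^7\eta^2\le\tfrac12\eta^{3/2}.\tag{6}$$

*Estimating the correction.* Run the following branching process, starting from one particle at $o$ with phase $1$. Consider a particle at $u$ with phase $\omega$. Independently for each child $c$, it creates $k_c\in\{\lfloor|a_c|\rfloor,\lceil|a_c|\rceil\}$ particles at $c$, where $\mathbb Ek_c=|a_c|$. Each new particle has phase $\omega a_c/|a_c|$.

Let $X$ be the sum of $\omega\xi_v$ over all particles, where $v$ is the position of the particle and $\omega$ is its phase. The expected number of particles at $v$ is $|J_{o,v}|$, and each has phase $J_{o,v}/|J_{o,v}|$. Thus $\mathbb EX=\Sigma$.

Let $W_u$ be the total number of particles in a process started at $u$. By (5), $\mathbb EW_u\le A$. Since $\operatorname{Var}k_c\le|a_c|$, the formula for the variance of a random sum gives
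$$\operatorname{Var}W_u\le\sum_{c\in\mathcal C(u)}|a_c|\bigl(\operatorname{Var}W_c+A^2\bigr).$$
Unrolling this inequality and applying (5) again yields $\operatorname{Var}W_o\le A^3$. Hence
$$\mathbb E|X|^2\le\theta^2\,\mathbb EW_o^2\le2A^3\theta^2=400M^{10}\eta^2 .$$

Take the average $\bar X$ of $L=\lceil\eta^{-2}\rceil$ independent runs, and output $\bar y_o-\bar X$. By Chebyshev's inequality,
$$\Pr\bigl[|\bar X-\Sigma|>\tfrac12\eta^{3/2}\bigr]\le1600M^{10}\eta<\tfrac1{20}.$$
Abort if the runs create more than $20LA$ particles in total. By Markov's inequality, this has probability at most $1/20$. Together with (6), these bounds show that the output is within $\eta^{3/2}$ of $y_o$ with probability at least $9/10$.

Processing a particle requires the table entries at its node and at the children of that node. So the procedure reads at most $20LA(d+1)\le\eta^{-3}$ entries.

*Producing the table on demand.* The first time an entry is needed, compute it with the given oracle, amplified to failure probability $\gamma=\eta^3/20$, and store it. If a stored value causes a division by zero, abort.

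For the analysis, imagine that these answers are drawn independently in advance for all nodes. Call a node *bad* if its answer has error greater than $2\eta$. Let $\bar y$ be the table of answers, with each bad entry replaced by the true value. Conditionally on this table, the analysis above applies.

The actual execution agrees with the execution on $\bar y$ until it reads a bad node. Each newly read node is bad with probability at most $\gamma$, independently of the past. The two executions therefore differ with probability at most $\eta^{-3}\gamma=1/20$. The overall failure probability is below $1/4$, and the cost is $\eta^{-O(1)}C$. ∎

**Corollary 3.2.** Let $F$ be $M$-stable, and let $0<\delta\le1/2$. From an $\eta_0$-oracle of cost $C$, one can construct a $\delta$-oracle of cost $\delta^{-O(1)}C$.

*Proof.* There is nothing to prove if $\delta\ge\eta_0$. Otherwise, apply Lemma 3.1 with $\eta_j=\eta_0^{(3/2)^j}$ for $j=0,\dots,q$, where $q$ is the last index with $\eta_q>\delta$. The cost grows by a fixed power of
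$$\prod_{j\le q}\eta_j^{-1}\le\eta_q^{-(1+2/3+4/9+\cdots)}\le\delta^{-3}.\qquad∎$$

### 3.2 Continuation toward the boundary

**Lemma 3.3.** Let $f$ be holomorphic on $\mathbb D$ with $|f|\le M$. Let $0<\rho\le1-\alpha$ and $0<\eta<1$. Put $\tau=\alpha\eta/(4M)$, and let $K$ be the least positive integer with $\rho^K\le\tau$.

Suppose that a polynomial $P$ of degree less than $K$ is within $\delta=\eta\tau/(2K)$ of $f$ at the $K$ points $\rho^2e^{2\pi il/K}$. Then $|P(t)-f(t)|\le\eta$ for all $|t|\le\rho$. Moreover, $K\le1+\alpha^{-1}\ln(1/\tau)$.

*Proof.* Write $r=\rho^2$ and $f=\sum_jf_jt^j$, so that $|f_j|\le M$. At the given points, the interpolant of $t^j$ is $r^{j-j'}t^{j'}$, where $j'=j\bmod K$. It equals $t^j$ when $j<K$, and it has modulus at most $\rho^j$ on $|t|\le\rho$. So on this disc the exact interpolant of $f$ differs from $f$ by at most
$$2M\rho^K/(1-\rho)\le\eta/2 .$$

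The difference between $P$ and that interpolant has modulus at most $\delta$ at the given points. By Fourier inversion, its $j$th coefficient has modulus at most $\delta r^{-j}$. On $|t|\le\rho$, this difference is therefore at most
$$\delta\sum_{j<K}\rho^{-j}\le K\delta/\tau=\eta/2,$$
where we used $\rho^{K-1}>\tau$. The bound on $K$ follows from $\rho\le e^{-\alpha}$. ∎

*Proof of Theorem 2.3.* Let $N=Md/\alpha$, and set
$$m=\bigl\lceil\log_2\bigl(\alpha^{-1}\ln(4M/\eta_0)\bigr)\bigr\rceil=O(\log N),\qquad r_k=(1-\alpha)^{2^{m-k}} .$$
We show by induction on $k$ that, for every $|t|\le r_k$, there is an $\eta_0$-oracle for $F^t$ of cost $N^{O(k)}$.

We have $r_0\le\eta_0/(4M)$. For $|t|\le r_0$, the Schwarz lemma gives
$$|y^t_u|\le|y^0_u|+2M|t|\le\eta_0 .$$
So the procedure that returns $0$ is an $\eta_0$-oracle.

For the inductive step, apply Lemma 3.3 to $f(t)=y^t_u$, with $\rho=r_k$ and $\eta=\eta_0$. The resulting $K$ and $1/\delta$ are both $N^{O(1)}$. The $K$ interpolation points lie on the circle of radius $r_{k-1}$, where the induction hypothesis applies.

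By Corollary 3.2 and amplification, we can estimate $f$ at each point to within $\delta$, with failure probability at most $1/(4K)$. Interpolation then gives an $\eta_0$-oracle on $|t|\le r_k$. The cost has been multiplied by $N^{O(1)}$.

At $k=m$ the cost is $2^{O(\log^2N)}$. One more application of Corollary 3.2 gives any desired accuracy. ∎

### 3.3 Zero-freeness implies stability

**Lemma 3.4.** Let $\Omega_v$ and $\varphi_v$ be as in Theorem 1.1, and let $0<\sigma\le1/2$. Give every copy of $v$ an activity $z_v\in\varphi_v(\{|s|\le1-\sigma\})$. Then the recursion (2) on each computation tree is $M$-stable with $M=2^{13}d\sigma^{-8}$. Moreover, its solution satisfies $|1+R_a|\ge\mu:=\sigma^4/128$ at every node $a$.

*Proof.* Let $\kappa_v=|\varphi_v'(0)|$. Koebe's one-quarter and distortion theorems [Pom75] state that
$$|\varphi_v(s)|\le\frac{\kappa_v|s|}{(1-|s|)^2},\qquad \operatorname{dist}\bigl(\varphi_v(s),\mathbb C\setminus\Omega_v\bigr)\ge\frac{\kappa_v}4\Bigl(\frac{1-|s|}{1+|s|}\Bigr)^2 .$$
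In particular, $\Omega_v$ contains the open disc of radius $\kappa_v/4$ about $0$.

Call an activity $x_a$ at a copy of $v$ *safe* if $|x_a-z_v|\le\kappa_v\sigma^2/32$. A safe activity has modulus at most $2\kappa_v/\sigma^2$. Its distance from $\mathbb C\setminus\Omega_v$ is at least $\kappa_v\sigma^2/32$.

Suppose that all activities in $T_a$ are safe, where $a$ is a copy of $v$. Write $R_a=x_ag_a$, where $g_a=\prod_c(1+R_c)^{-1}$. Since $0$ lies in every domain, the zero-freeness hypothesis applies to all subtrees. By (3), the number $g_a$ is finite and nonzero, and $1+xg_a\ne0$ for every $x\in\Omega_v$. Thus $-1/g_a\notin\Omega_v$, which gives $|g_a|\le4/\kappa_v$. We claim that
$$|R_a|\le8/\sigma^2\qquad\text{and}\qquad|1+R_a|\ge\mu .\tag{7}$$
The first bound is immediate, and so is the second if $|R_a|\le1/2$. Otherwise $|g_a|\ge\sigma^2/(4\kappa_v)$, and
$$|1+R_a|=|g_a|\,|x_a+1/g_a|\ge\frac{\sigma^2}{4\kappa_v}\cdot\frac{\kappa_v\sigma^2}{32}=\mu .$$

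Now let $\|\xi\|_\infty<1/M$. We construct safe activities $x$, from the leaves upward, such that
$$y_a(\xi)=R_a(x)+\xi_a\qquad\text{for every }a.$$
Suppose this has been done below $a$, a copy of $v$. By (7), each child $c$ satisfies
$$\Bigl|\frac{\xi_c}{1+R_c(x)}\Bigr|\le q:=\frac1{M\mu}=\frac{\sigma^4}{64d}.$$
In particular, $1+y_c(\xi)\ne0$. Set
$$x_a=z_v\prod_{c\in\mathcal C(a)}\Bigl(1+\frac{\xi_c}{1+R_c(x)}\Bigr)^{-1}.$$
Then $R_a(x)=z_v\prod_c(1+y_c(\xi))^{-1}$, as required. This activity is safe, because
$$|x_a-z_v|\le|z_v|\bigl((1-q)^{-d}-1\bigr)\le\frac{\kappa_v}{\sigma^2}\cdot2dq=\frac{\kappa_v\sigma^2}{32}.$$
Finally, (7) gives $|y_a(\xi)|\le8/\sigma^2+1/M\le M$. ∎

*Proof of Theorem 1.1.* Put $\sigma=\alpha/2$, so that $|s_v|\le(1-\sigma)^2$. Let $F^t$ be the recursion (2) with activities
$$z_v(t)=\varphi_v\bigl(ts_v/(1-\sigma)\bigr).$$
By Lemma 3.4, this is a holomorphic family of $M$-stable recursions with $M=(d/\alpha)^{O(1)}$. Its solution at $t=0$ is zero, and the target activities occur at $t=1-\sigma$.

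Use Theorem 2.3 and amplification to estimate each of the $n$ ratios in (4) to additive error $\epsilon\mu/(2n)$, with failure probability at most $1/(4n)$. Each factor of (4) then has relative error at most $\epsilon/(2n)$. The product has relative error at most $e^{\epsilon/2}-1\le\epsilon$. Each step on a computation tree takes $\mathrm{poly}(n)$ operations, which gives the bound (1). ∎

## 4 Application to the Heilmann–Lieb and Lee–Yang regions

### 4.1 The monomer–dimer model

*Proof of Theorem 1.3.* Let $Z_S$ be the monomer–dimer partition function of the subgraph induced by $S$, and let $y_{S,u}=Z_{S\setminus\{u\}}/Z_S$. Splitting the matchings according to the edge at $u$ gives the recursion of [HL72, God81]:
$$y_{S,u}=\Bigl(m_u+\sum_{v\in S:\,uv\in E}w_{uv}\,y_{S\setminus\{u\},v}\Bigr)^{-1},\qquad Z^{\rm md}_G=\prod_{i=1}^n y_{S_i,v_i}^{-1}.\tag{8}$$
Unrolling it gives a tree recursion with at most $d$ children per node.

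Suppose only that $\operatorname{Re}m_u\ge\alpha/2$ for all $u$ and that $w_e\le1/\alpha$ for all $e$. We claim that the recursion is $M$-stable with $M=8d/\alpha^2$.

Let $\|\xi\|_\infty<1/M$, and assume inductively that the perturbed values at the children of a node have real part at least $-1/M$. The denominator at that node then has real part at least
$$\frac\alpha2-\frac{d}{\alpha M}\ge\frac\alpha4 .$$
Its reciprocal has positive real part and modulus at most $4/\alpha$. So the perturbed value has real part at least $-1/M$ and modulus at most $M$. This proves the claim.

Put $\Lambda=2(Md)^{32}$, and consider the family with monomer weights
$$m_u(t)=m_u-\frac\alpha2+\Lambda\,\frac{1-t}{1+t},\qquad t\in\mathbb D .$$
All these weights have real part at least $\alpha/2$, so every member of the family is $M$-stable. The unperturbed values have positive real part. At $t=0$, every denominator therefore has real part at least $\Lambda$, and $|y^0_u|\le1/\Lambda=\eta_0/2$.

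The original weights occur at $t=(1-\beta)/(1+\beta)\le1-\beta$, where $\beta=\alpha/(2\Lambda)$. Since $1/\beta=(d/\alpha)^{O(1)}$, Theorem 2.3 applies with slack $\beta$ within the claimed time.

At the original weights, $|y_{S,u}|\le1/\alpha$. By (8), it follows that $|y_{S,u}|\ge\alpha^2/(2d)$. Estimate each ratio in (8) to additive error $\epsilon\alpha^2/(8dn)$, with failure probability at most $1/(4n)$. Each reciprocal then has relative error at most $\epsilon/(2n)$, and their product is an $\epsilon$-approximation. ∎

### 4.2 The Ising model

The classical gadgets give some vertices monomer weight zero, which leaves no slack. We give every vertex a monomer weight with positive real part, and compensate exactly in the external fields.

*Proof of Theorem 1.4.* First we reduce the degree. Replace each vertex $v$ of degree $k$ by a path of $k+1$ nodes. Give the path edges coupling $b=0$, so that all spins on the path must agree. The first node carries the field $h_v$. Each of the other $k$ nodes receives one original edge at $v$. The resulting graph $G'$ has the same partition function and maximum degree at most $3$. Let $n'$ be its number of nodes.

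Next we build a monomer–dimer system $H$. Replace each node of $G'$ by a triangle. Each corner $c$ has a monomer weight $m_c$ and a parameter $s_c\in[0,1]$, and the triangle edge $cc'$ has weight $s_cs_{c'}$. For any set $U$ of corners of one triangle, the partition function of the subgraph on $U$ is
$$\frac12\sum_{\sigma=\pm1}\ \prod_{c\in U}(m_c+s_c\sigma).\tag{9}$$
This is checked directly for $|U|=0,1,2,3$.

Put $\tau=\alpha/(6d)$, and assign the corners as follows.

- For each edge $e$ of $G'$, choose an unused corner in the triangle of each endpoint. Join these two corners by a *link* of weight $1-\tau^2$. Give both corners $m_c=\tau$ and $s_c=s_e$.
- For each $v\in V$, choose an unused corner at the first node of its path. Give it $m_c=\coth h'_v$ and $s_c=1$.
- Give every remaining corner $m_c=1$ and $s_c=0$.

The values $s_e$ and $h'_v$ are chosen below.

Sum over the set of links in the matching, and apply (9) to each triangle. This gives
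$$Z^{\rm md}_H=2^{-n'}\sum_{\sigma}\ \prod_{e=aa'}\bigl(1+s_e\tau(\sigma_a+\sigma_{a'})+s_e^2\sigma_a\sigma_{a'}\bigr)\ \prod_{v\in V}\frac{e^{h'_v\sigma_v}}{\sinh h'_v},$$
where $\sigma_v$ is the spin at the first node of the path of $v$.

The factor of an edge $e$ equals $1+s_e^2\pm2s_e\tau$ when its spins agree, and $1-s_e^2$ when they disagree. It can therefore be written as
$$C_e\;\tilde b_e^{\,[\sigma_a\ne\sigma_{a'}]}\,e^{g_e(\sigma_a+\sigma_{a'})},$$
where
$$C_e=\sqrt{(1+s_e^2)^2-4s_e^2\tau^2},\qquad \tilde b_e=\frac{1-s_e^2}{C_e},\qquad \tanh2g_e=\frac{2s_e\tau}{1+s_e^2}.$$
In particular, $0\le g_e\le\tau$. As $s_e$ runs from $0$ to $1$, the value $\tilde b_e$ moves continuously from $1$ to $0$. Choose $s_e$ so that $\tilde b_e=b_e$. This amounts to solving a quadratic equation in $s_e^2$.

At most $3d$ edge ends lie on the path of $v$. Let $h'_v$ be $h_v$ minus the sum of $g_e$ over these ends. Then $\operatorname{Re}h'_v\ge\alpha/2$, and
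$$Z^{\rm md}_H=2^{-n'}\prod_eC_e\prod_{v}(\sinh h'_v)^{-1}\cdot Z^{\rm Is}_G .$$

It remains to check the hypotheses of Theorem 1.3. Since $\coth h=(1+e^{-2h})/(1-e^{-2h})$, we have
$$\operatorname{Re}\coth h'_v\ge\tanh(\alpha/2)\ge\tau,\qquad|\coth h'_v|\le\coth(\alpha/2)\le1/\tau .$$
The graph $H$ has $O(n^2)$ vertices and maximum degree at most $3$, and its edge weights are at most $1$. Theorem 1.3, applied with slack $\tau$, completes the proof. ∎

## 5 Locating the zeros

We count roots by following the argument of a polynomial along a line just above the real axis.

**Lemma 5.1.** Let $p$ be a polynomial of degree $n$ with positive leading coefficient and real roots $L\ge\theta_1\ge\dots\ge\theta_n\ge-L$. Put $\beta=\epsilon/(10n)$. Take a grid on $[-L-1,L+1]$ that contains both endpoints and has spacing at most $\beta/n$. From $\frac1{10}$-approximations to $p(x+i\beta)$ at the grid points $x$, one can efficiently compute every $\theta_j$ to within $2\epsilon$.

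*Proof.* The function
$$\Theta(x)=\sum_j\arg(x-\theta_j+i\beta),$$
with each argument taken in $(0,\pi)$, is a continuous branch of $\arg p(x+i\beta)$. It satisfies $|\Theta'|\le n/\beta$, so it changes by at most $1$ between consecutive grid points. Also, $0<\Theta(L+1)\le0.1$.

The given approximations determine $\Theta$ modulo $2\pi$ to within $0.11$. Moving along the grid from right to left, we therefore recover an estimate $\widehat\Theta$ of $\Theta$ itself, with error at most $0.11$.

A root $\theta_j\ge x+\epsilon$ contributes an amount within $\beta/\epsilon$ of $\pi$ to $\Theta(x)$. A root $\theta_j\le x-\epsilon$ contributes at most $\beta/\epsilon$. Since $n\beta/\epsilon=0.1$, the integer $k(x)$ nearest to $\widehat\Theta(x)/\pi$ satisfies
$$\#\{j:\theta_j\ge x+\epsilon\}\le k(x)\le\#\{j:\theta_j>x-\epsilon\}.$$
In particular, $k=n$ at the left endpoint and $k=0$ at the right endpoint.

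Let $\hat\theta_j$ be the largest grid point with $k\ge j$. The upper bound at $\hat\theta_j$ gives $\theta_j>\hat\theta_j-\epsilon$. The lower bound at the next grid point gives $\theta_j<\hat\theta_j+2\epsilon$. ∎

*Proof of Theorem 1.5.* The roots of $\mu_G$ lie in $[-2\sqrt n,2\sqrt n]$ [HL72]. Moreover, $\mu_G(x)=i^nZ^{\rm md}_G$ when all $w_e=1$ and all $m_v=-ix$. The evaluations required by Lemma 5.1 are thus covered by Theorem 1.3, with $1/\alpha=\mathrm{poly}(n/\epsilon)$. There are $\mathrm{poly}(n/\epsilon)$ of them, and we amplify each so that all succeed together with probability at least $3/4$.

Now consider the Ising model with uniform field $h$. By spin-flip symmetry, we may replace $e^{h\sum_v\sigma_v}$ by $\cosh(h\sum_v\sigma_v)$ in the partition function. Hence $Z^{\rm Is}_G=p(\cosh h)$, where $p$ is a nonnegative combination of Chebyshev polynomials and has degree $n$. By the Lee–Yang theorem, its roots are the numbers $\cos\vartheta_j$, where $i\vartheta_j$ are the Lee–Yang zeros.

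To evaluate $p(x+i\beta)$, choose $h$ with $\cosh h=x+i\beta$ and $\operatorname{Re}h\ge0$. Then $\beta\le\sinh(\operatorname{Re}h)$, so $\operatorname{Re}h\ge\beta/2$ and Theorem 1.4 applies.

Finally, $|\arccos x-\arccos x'|\le\pi\sqrt{|x-x'|/2}$ on $[-1,1]$. It therefore suffices to locate the roots of $p$ to within $\epsilon^2/5$ and clip the estimates to $[-1,1]$. ∎

## 6 Conclusions and open questions

For the models studied here, an inverse polynomial gap between the input and the zeros suffices for a quasi-polynomial algorithm. The first remaining question is whether it suffices for a polynomial one.

**Question 1.** Can Theorems 1.3–1.5 be achieved in classical time $\mathrm{poly}(n,1/\alpha,1/\epsilon)$?

There is reason to expect that such an algorithm would need more than local access to the tree. The root value of (8) is a diagonal entry of $(D+iB)^{-1}$, where $D$ is the diagonal matrix of monomer weights and $B$ is the adjacency matrix of the tree with entries $\sqrt{w_e}$. Our algorithm thus estimates resolvents on exponentially large trees, a task closely related to evaluating NAND formulas by quantum walks [FGG08]. For promise versions of that problem, Zhan, Kimmel and Hassidim [ZKH12] proved a superpolynomial separation between quantum and classical query complexity. We have not proved a corresponding lower bound for Theorem 2.3.

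Our hypothesis in Theorem 1.1 concerns the computation trees, which can have zeros where $G$ has none.

**Question 2.** Does Theorem 1.1 remain true if one assumes only that $Z_G$ has no zero in $\prod_v\Omega_v$?

It would also be interesting to derandomize the algorithm in quasi-polynomial time.

## A Finite precision

The proofs count arithmetic operations, but every estimate tolerates inverse polynomial rounding errors. Oracle answers and interpolation points may be rounded after adjusting constants. The coefficients of the interpolation in Lemma 3.3 are polynomially bounded, since $r^{-j}\le\tau^{-2}$ for $j<K$.

The only long products are the influences in Lemma 3.1. Let $\mathsf A$ be the matrix whose entry in position $(u,c)$ is $a_c$ when $c\in\mathcal C(u)$, and is zero otherwise. Then $J=(I-\mathsf A)^{-1}$, and (5) says that $\|J\|_{\infty\to\infty}\le A$. Changing each $a_c$ by at most $\gamma\le1/(2Ad)$ changes $J$ by at most $2A^2d\gamma$ in this norm, whatever the depth of the tree.

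It is therefore enough to compute derivatives, residuals, phases and coin biases to accuracy $\eta^{O(1)}$. In Theorem 1.1, we assume that $\varphi_v$ can be evaluated to error $2^{-k}|\varphi_v'(0)|$ in time polynomial in $k$. The bit complexity is then (1) times a polynomial in the input length.

## References

- [AOSS18] N. Anari, S. Oveis Gharan, A. Saberi, N. Srivastava. Approximating the largest root and applications to interlacing families. SODA 2018.
- [Bar16] A. Barvinok. *Combinatorics and Complexity of Partition Functions.* Springer, 2016.
- [Bar19] A. Barvinok. Approximating real-rooted and stable polynomials, with combinatorial applications. *Online J. Anal. Comb.* 14 (2019).
- [BBGPR21] D. de Boer, P. Buys, L. Guerini, H. Peters, G. Regts. Zeros, chaotic ratios and the computational complexity of approximating the independence polynomial. arXiv:2104.11615.
- [BBP25] F. Bencs, P. Buys, H. Peters. The limit of the zero locus of the independence polynomial for bounded degree graphs. *Michigan Math. J.* 75 (2025).
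- [BCSV23] F. Bencs, P. Csikvári, P. Srivastava, J. Vondrák. On complex roots of the independence polynomial. SODA 2023.
- [BGGS20] I. Bezáková, A. Galanis, L. A. Goldberg, D. Štefankovič. Inapproximability of the independent set polynomial in the complex plane. *SIAM J. Comput.* 49 (2020).
- [BGGS21] I. Bezáková, A. Galanis, L. A. Goldberg, D. Štefankovič. The complexity of approximating the matching polynomial in the complex plane. *ACM Trans. Comput. Theory* 13 (2021).
- [BGKNT07] M. Bayati, D. Gamarnik, D. Katz, C. Nair, P. Tetali. Simple deterministic approximation algorithms for counting matchings. STOC 2007.
- [BGPR22] P. Buys, A. Galanis, V. Patel, G. Regts. Lee–Yang zeros and the complexity of the ferromagnetic Ising model on bounded-degree graphs. *Forum Math. Sigma* 10 (2022).
- [CCYZ25] X. Chen, Z. Chen, Y. Yin, X. Zhang. Rapid mixing at the uniqueness threshold. STOC 2025.
- [DT19] L. Demanet, A. Townsend. Stable extrapolation of analytic functions. *Found. Comput. Math.* 19 (2019).
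- [EY09] K. Etessami, M. Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. *J. ACM* 56 (2009).
- [FGG08] E. Farhi, J. Goldstone, S. Gutmann. A quantum algorithm for the Hamiltonian NAND tree. *Theory Comput.* 4 (2008).
- [Fis66] M. E. Fisher. On the dimer solution of planar Ising models. *J. Math. Phys.* 7 (1966).
- [FL50] G. Forsythe, R. Leibler. Matrix inversion by a Monte Carlo method. *Math. Tables Aids Comput.* 4 (1950).
- [God81] C. Godsil. Matchings and walks in graphs. *J. Graph Theory* 5 (1981).
- [HL72] O. Heilmann, E. Lieb. Theory of monomer-dimer systems. *Comm. Math. Phys.* 25 (1972).
- [HSV18] N. Harvey, P. Srivastava, J. Vondrák. Computing the independence polynomial: from the tree threshold down to the roots. SODA 2018; arXiv:1608.02282.
- [JS89] M. Jerrum, A. Sinclair. Approximating the permanent. *SIAM J. Comput.* 18 (1989).
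- [JS93] M. Jerrum, A. Sinclair. Polynomial-time approximation algorithms for the Ising model. *SIAM J. Comput.* 22 (1993).
- [JSV04] M. Jerrum, A. Sinclair, E. Vigoda. A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. *J. ACM* 51 (2004).
- [Knu75] D. Knuth. Estimating the efficiency of backtrack programs. *Math. Comp.* 29 (1975).
- [LSS19] J. Liu, A. Sinclair, P. Srivastava. The Ising partition function: zeros and deterministic approximation. *J. Stat. Phys.* 174 (2019).
- [LY52] T. D. Lee, C. N. Yang. Statistical theory of equations of state and phase transitions II. *Phys. Rev.* 87 (1952).
- [Pom75] C. Pommerenke. *Univalent Functions.* Vandenhoeck & Ruprecht, 1975.
- [PR17] V. Patel, G. Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. *SIAM J. Comput.* 46 (2017).
- [PR19] H. Peters, G. Regts. On a conjecture of Sokal concerning roots of the independence polynomial. *Michigan Math. J.* 68 (2019).
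- [SJ89] A. Sinclair, M. Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. *Inform. Comput.* 82 (1989).
- [Wei06] D. Weitz. Counting independent sets up to the tree threshold. STOC 2006.
- [YZ26] Y. Yin, X. Zhang. Deterministic approximate counting beyond bounded degree. arXiv:2611.41741.
- [ZKH12] B. Zhan, S. Kimmel, A. Hassidim. Super-polynomial quantum speed-ups for Boolean evaluation trees with hidden structure. ITCS 2012.
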